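\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\ee}{\mathbb{E}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\dd}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\zc}{\mathcal{Z}}
\newcommand{\logg}{\log_*}

\title[A short proof of sampling for the zeroes of the GEF]{A short proof of the weighted sampling inequality for the zeroes of the Gaussian entire function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Buckley, Marceca and Singer proved that, above the critical intensity, the zeroes of the Gaussian entire function satisfy a sampling inequality in the Fock space with a slowly growing weight. We give a short, self-contained proof. It works in one disc at a time, using Jensen's formula, a finite Lagrange sum and three elementary Gaussian estimates. The proof also removes the iterated logarithms from the weight and improves the dependence on the intensity.
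\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of results}
A sampling inequality bounds the norm of a function by its values on a discrete set. Here the functions belong to the Fock space $\mathcal F^p$, $1\le p<\infty$, which consists of the entire functions with
\[
\|f\|_p^p=\frac{p}{2\pi}\int_\cc|f(z)|^pe^{-p|z|^2/2}\,dA(z)<\infty,
\]
where $A$ denotes area. The discrete set is the zero set $\zc^{(L)}$ of the Gaussian entire function (GEF)
\[
F_L(z)=\sum_{n=0}^\infty\zeta_n\frac{(\sqrt L z)^n}{\sqrt{n!}},
\]
whose coefficients $\zeta_n$ are independent standard complex Gaussians.

This set has intensity $L/\pi$, and by the work of Seip and Wallst\'en \cite{Se,SeWa} the critical density for sampling in $\mathcal F^p$ is $1/\pi$. We therefore take $L>1$. Even then $\zc^{(L)}$ has arbitrarily large holes, so a weight is needed. Write $\logg x=\max\{1,\log x\}$. Our aim is to reprove the main result of Buckley, Marceca and Singer.

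\begin{theorem}[{\cite[Theorem 1.1]{BMS}}]\label{teomain}
Given $1<L<\infty$ and $1\le p<\infty$, there are constants $c,C,C'>0$, depending on $L$ and $p$, with the following property. Put $\omega(r)=\exp\big(C\sqrt{\logg r}\,(\logg\logg r)^6\big)$. For each $R\ge C$, with probability at least $1-e^{-c\logg R\logg\logg R}$, all $f\in\mathcal F^p$ satisfy
\[
\|f\|_p^p\le C'\sum_{z\in\zc^{(L)}}\omega(|z|+R)|f(z)|^pe^{-p|z|^2/2}.
\]
For $L<2$ one may take $\logg\logg C'=C''/(L-1)$, with $c$, $C$ and $C''\ge1$ depending on $p$ alone.
\end{theorem}

The argument gives the following stronger statement, from which Theorem~\ref{teomain} follows by a choice of $t$.

\begin{theorem}\label{teostrong}
There is an absolute constant $K\ge1$ with the following property. Let $1<L<\infty$, $1\le p<\infty$ and $t\ge1$, and put $\kappa=L/(L-1)$. With probability at least $1-2\pi pe^{-t}$, all $f\in\mathcal F^p$ satisfy
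\begin{equation}\label{eqstrong}
\|f\|_p^p\le\sum_{z\in\zc^{(L)}}\exp\Big(Kp\kappa^3\sqrt{t+\log(1+|z|)}\Big)|f(z)|^pe^{-p|z|^2/2}.
\end{equation}
\end{theorem}

\begin{rem}
Theorem \ref{teostrong} improves on Theorem \ref{teomain} in two ways.
\begin{enumerate}[label=(\roman*)]
\item For fixed $t$ the weight is $\exp(O(\sqrt{\log|z|}))$ at infinity. For comparison, the argument sketched in \cite[Remark 6.3]{BMS} excludes the weight $\exp(\sqrt{\logg r}/\logg\logg r)$.
\item The logarithm of the weight depends polynomially on $1/(L-1)$, rather than exponentially. We have not tried to optimise the power of $\kappa$.
\end{enumerate}
\end{rem}

\subsection{Background and related work}
The only earlier proof of Theorem \ref{teomain} that we know of is the one in \cite{BMS}. Its deterministic part is a quantitative Seip--Wallst\'en theorem, obtained by comparing an infinite product with the Weierstrass $\sigma$-function. Its probabilistic part uses the matching between the zeroes and a lattice \cite{SoTs2}, large deviations for the number of zeroes \cite{SoTs3}, almost independence \cite{NaSo}, and the determinantal structure of the zeroes of the hyperbolic Gaussian analytic function \cite{PeVi}. None of these is needed below. We do keep two ideas from \cite{BMS}. One is to discard a few badly separated zeroes, whose number is controlled by the repulsion between many zeroes at once. The other, which is already in \cite{SeWa}, is to use Lagrange interpolation.

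The remaining ingredients also have precedents. Lyons and Zhai \cite{LyZh} proved that $\zc^{(L)}$ is a uniqueness set by combining Jensen's formula, convexity and a negative moment of a Gaussian variable. Proposition \ref{propdet} is a stable version of their first step. In Lemma \ref{lemmean} we combine their use of convexity with two devices of Buckley, Nishry, Peled and Sodin \cite[Section 2]{BNPS}: taking negative moments of a product over roots of unity, and splitting off a part of the function whose values at those points are independent. Lower bounds of this kind for the mean of $\log|F_L|$ on a circle go back to \cite{SoTs3}. The Jacobian in Lemma \ref{lemsep} is the one behind the Kac--Rice--Hammersley formula for the intensities of the zeroes (see \cite[Chapter 3]{HKPV} and \cite{NaSo3}). Finally, absorbing an error term into the norm is a standard step in sampling theory (see, e.g., \cite{BeOC}).

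\subsection{Technical overview}
Let $u(z)=|f(z)|e^{-|z|^2/2}$. We bound $u(w)$ using only the zeroes in a disc centred at $w$, of radius comparable to $\sqrt k$, where $k$ is an integer. If $f$ vanished at almost all of these zeroes then, since $L>1$, Jensen's formula would make $u(w)$ much smaller than the mean of $u$ on the boundary circle. We reduce to this case by subtracting a Lagrange interpolant built from the GEF itself, omitting the zeroes where its derivative is very small. The outcome is
\[
u(w)\le e^{O(k)}\cdot(\text{largest sample in the disc})+e^{-9k}\cdot(\text{mean of $u$ on the circle}),
\]
for all $f$ at once, except with probability $4e^{-k^2}$.

We then take $k$ of order $\sqrt{\log|w|}$, which makes this probability integrable in $w$. The points where the estimate fails thus form a set of small area, and such a set carries little of the norm of any function in $\mathcal F^p$. Integrating over the other points gives the theorem. In particular, no information about the joint behaviour of different discs is required.

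\subsection{Organization}
Section \ref{secpre} collects a few textbook facts. The deterministic estimate is proved in Section \ref{secdet}, and its hypotheses are verified for the GEF in Section \ref{secprob}. Both theorems are proved in Section \ref{secfin}.

\section{Preliminaries}\label{secpre}

\subsection{Notation}
We write $\dd$ for the open unit disc, $\TT$ for the unit circle and $\mu$ for the uniform probability measure on $\TT$. A maximum over the empty set is $0$.

\subsection{Fock spaces}
Let $f\in\mathcal F^p$ and $u(z)=|f(z)|e^{-|z|^2/2}$. For $w\in\cc$ and $r>0$, the entire function $f^{w,r}(z)=f(w+rz)e^{-r\overline wz-|w|^2/2}$ satisfies
\begin{equation}\label{eqshift}
|f^{w,r}(z)|=u(w+rz)\,e^{r^2|z|^2/2}.
\end{equation}
Integrating the subharmonic function $|f^{w,1}|^p$ against the radial probability measure $\frac p{2\pi}e^{-p|z|^2/2}dA(z)$ gives
\begin{equation}\label{eqsup}
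u(w)^p\le\frac p{2\pi}\int_\cc u^p\,dA.
\end{equation}

\subsection{The Gaussian entire function}
The covariance kernel of $F_L$ is $e^{Lz\overline{z'}}$. Comparing kernels shows that
\begin{equation}\label{eqlaw}
F_L^{w,r}(z):=F_L(w+rz)e^{-Lr\overline wz-L|w|^2/2}\quad\text{has the same law as }F_{Lr^2}.
\end{equation}
A standard complex Gaussian $\zeta$ has density at most $1/\pi$, so $P(|\zeta+y|<s)\le s^2$ for all $y\in\cc$ and $s>0$. Hence, for $\sigma>0$ and $y\in\cc$,
\begin{equation}\label{eqneg}
\ee\big[|\sigma\zeta+y|^{-1}\big]\le\frac1\sigma\int_0^\infty\min\{1,x^{-2}\}\,dx=\frac2\sigma.
\end{equation}

\subsection{Zeroes in a disc}
For an entire function $F\not\equiv0$, put $I_F(s)=\int_\TT\log|F(s\xi)|\,d\mu(\xi)$. Jensen's formula states that, for $0<s<s'$,
\begin{equation}\label{eqjen}
I_F(s')-I_F(s)=\sum_{F(z)=0,\ |z|<s'}\log\frac{s'}{\max\{|z|,s\}},
\end{equation}
where zeroes are counted with multiplicity.

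Suppose that $|F|\le M$ on $2\TT$ and that $z_1,\dots,z_k\in\dd$ are distinct zeroes of $F$. Since $|z-z_j|\ge1$ on $2\TT$, the maximum principle gives
\begin{equation}\label{eqdiv}
\Big|\frac{F(z)}{(z-z_1)\cdots(z-z_k)}\Big|\le M,\qquad|z|\le2.
\end{equation}

\section{A sampling estimate in the unit disc}\label{secdet}

In this section and the next, $m\ge3$ and $k\ge1$ are integers and
\[
N=m^2k.
\]
Later $m$ will be a large constant, so $k$ and $mk$ should be thought of as small compared with $N$.

\begin{definition}
An entire function $F\not\equiv0$ is $(m,k)$-regular if the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{itgr} \textup{(Growth)} $|F(z)|\le e^{k+N|z|^2}$ for all $z\in\cc$.
\item\label{itde} \textup{(Density)} $I_F(1)\ge N/2-mk$.
\item\label{itse} \textup{(Separation)} Fewer than $k$ zeroes $z\in\dd$ of $F$, counted with multiplicity, satisfy $|F'(z)|<e^{-6N}$.
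\end{enumerate}
\end{definition}

Note that \ref{itgr} implies $|F|\le e^{5N}$ on $2\TT$.

\begin{proposition}\label{propdet}
If $F$ is $(m,k)$-regular, then every entire function $g$ satisfies
\[
|g(0)|\le e^{16N}\max_{z\in\dd,\ F(z)=0}|g(z)|+e^{-N/2+3mk}\int_\TT|g|\,d\mu.
\]
\end{proposition}

\begin{proof}
Let $z_1,\dots,z_n$ be the zeroes of $F$ in $\dd$ at which $|F'|\ge e^{-6N}$. They are simple. Since $I_F(1)\ge0$, formula \eqref{eqjen} gives $n\log2\le I_F(2)-I_F(1)\le5N$, and so
\begin{equation}\label{eqcount}
2n\le2^n\le e^{5N}.
\end{equation}
Next apply \eqref{eqjen} with radii $1/m$ and $1$. By \ref{itgr} we have $I_F(1/m)\le2k$, and by \ref{itse} the zeroes other than $z_1,\dots,z_n$ contribute at most $k\log m$ to the sum. Together with \ref{itde}, this gives
\begin{equation}\label{eqprod}
\prod_{j=1}^n|z_j|\le\exp\big(-N/2+mk+2k+k\log m\big)\le e^{-N/2+3mk}.
\end{equation}

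Define a Lagrange sum and a Blaschke product by
\[
\ell(z)=\sum_{j=1}^n\frac{g(z_j)}{F'(z_j)}\,\frac{F(z)}{z-z_j},\qquad b(z)=\prod_{j=1}^n\frac{z-z_j}{1-\overline{z_j}z}.
\]
As $\ell(z_j)=g(z_j)$ for each $j$, the quotient $(g-\ell)/b$ is holomorphic near $\overline\dd$. Since $|b|=1$ on $\TT$, the mean value property yields $|g(0)-\ell(0)|\le|b(0)|\int_\TT|g-\ell|\,d\mu$. Therefore
\[
|g(0)|\le2\max_{\overline\dd}|\ell|+|b(0)|\int_\TT|g|\,d\mu.
\]
Applying \eqref{eqdiv} to one zero at a time, we get $|\ell|\le ne^{11N}\max_j|g(z_j)|$ on $\overline\dd$. Since $|b(0)|=\prod_j|z_j|$, the claim follows from \eqref{eqcount} and \eqref{eqprod}.
\end{proof}

\section{Growth, density and separation for the GEF}\label{secprob}

We check the three conditions in turn for
\[
F_N(z)=\sum_{n=0}^\infty a_n\zeta_nz^n,\qquad a_n=\sqrt{N^n/n!}.
\]

\begin{lemma}[Growth]\label{lemgr}
$F_N$ violates \ref{itgr} with probability at most $2e^{-k^2}$.
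\end{lemma}

\begin{proof}
Let $X=\sum_{n\ge0}2^{-n-1}|\zeta_n|^2$. By convexity, $\ee[e^{X/2}]\le\ee[e^{|\zeta_0|^2/2}]=2$, so $P(X>2k^2)\le2e^{-k^2}$. If $X\le2k^2$, then the Cauchy--Schwarz inequality gives
\[
|F_N(z)|\le\sqrt{2X}\,e^{N|z|^2}\le2k\,e^{N|z|^2}\le e^{k+N|z|^2}.\qedhere
\]
\end{proof}

\begin{lemma}[Density]\label{lemmean}
$F_N$ violates \ref{itde} with probability at most $e^{-k^2}$.
\end{lemma}

\begin{proof}
Let $a=\min\{a_n:N\le n<N+k\}$ and $\sigma=a\sqrt k$. In this range of $n$ we have $a_{n+1}^2/a_n^2=N/(n+1)\ge1/2$. Using $N!\le e\sqrt N(N/e)^N$, we obtain
\begin{equation}\label{eqsigma}
\sigma^2\ge k\,2^{1-k}\frac{e^{N-1}}{\sqrt N}\ge\frac{e^{N-k}}m.
\end{equation}
The function $F_N$ has the same law as $aQ+H$, where $Q(z)=\sum_{n=N}^{N+k-1}\zeta_n'z^n$ has new independent standard Gaussian coefficients, and $H$ is obtained from $F_N$ by replacing $a_n$ with $\sqrt{a_n^2-a^2}$ for $N\le n<N+k$.

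Let $\theta=e^{2\pi i/k}$ and $\xi\in\TT$. For $1\le j,l\le k$,
\[
\ee\big[Q(\theta^j\xi)\overline{Q(\theta^l\xi)}\big]=\sum_{n=N}^{N+k-1}\theta^{(j-l)n}=k\,\delta_{jl}.
\]
So the $k$ values $aQ(\theta^j\xi)$ are independent complex Gaussians of variance $\sigma^2$. Conditioning on $H$ and using \eqref{eqneg}, we get
\[
\ee\Big[\prod_{j=1}^k|F_N(\theta^j\xi)|^{-1}\Big]\le(2/\sigma)^k.
\]
By the rotation invariance of $\mu$ and the convexity of the exponential,
\[
e^{-kI_{F_N}(1)}=\exp\Big(\int_\TT\log\prod_{j=1}^k|F_N(\theta^j\xi)|^{-1}d\mu(\xi)\Big)\le\int_\TT\prod_{j=1}^k|F_N(\theta^j\xi)|^{-1}d\mu(\xi).
\]
Hence $\ee[e^{-kI_{F_N}(1)}]\le(2/\sigma)^k$. Markov's inequality and \eqref{eqsigma} now give
\[
P\big(I_{F_N}(1)<N/2-mk\big)\le\big(2\sqrt m\,e^{k/2-mk}\big)^k\le e^{-k^2},
\]
because $2\sqrt m\le e^{m-3/2}\le e^{(m-3/2)k}$ for $m\ge3$.
\end{proof}

\begin{lemma}[Separation]\label{lemsep}
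Let $\varepsilon,M>0$. The event that $|F_N|\le M$ on $2\TT$ and $F_N$ has $k$ distinct zeroes in $\dd$ at which $|F_N'|\le\varepsilon$ has probability at most $(\varepsilon M)^k$.
\end{lemma}

\begin{proof}
Condition on the tail $H(z)=\sum_{n\ge k}a_n\zeta_nz^n$. Since $a_n\ge1$ for $n\le N$, the vector $v=(a_n\zeta_n)_{0\le n<k}$ of the remaining coefficients has density at most $\pi^{-k}$ on $\cc^k$. We show that the event confines $v$ to a set of volume at most $(\pi\varepsilon M)^k$.

For $\mathbf z=(z_1,\dots,z_k)\in\dd^k$ with distinct entries, let $q(\mathbf z)\in\cc^k$ be the unique vector for which
\[
G_{\mathbf z}(z)=\sum_{n=0}^{k-1}q_n(\mathbf z)z^n+H(z)
\]
vanishes at $z_1,\dots,z_k$. Explicitly, $q(\mathbf z)=-V^{-1}(H(z_j))_j$, where $V=(z_j^n)_{1\le j\le k,\,0\le n<k}$ is the Vandermonde matrix. In particular $q$ is holomorphic. Let $U$ be the set of those $\mathbf z$ for which $|G_{\mathbf z}|\le M$ on $2\TT$ and $|G_{\mathbf z}'(z_j)|\le\varepsilon$ for all $j$. On the event in the statement, $F_N=G_{\mathbf z}$ for some $\mathbf z\in U$, that is, $v\in q(U)$.

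Differentiating the equations $G_{\mathbf z}(z_j)=0$ with respect to $\mathbf z$ gives
\[
V\,Dq=-\operatorname{diag}\big(G_{\mathbf z}'(z_1),\dots,G_{\mathbf z}'(z_k)\big).
\]
As $|\det V|^2=\prod_j\prod_{l\ne j}|z_j-z_l|$, the real Jacobian of $q$ is
\[
|\det Dq|^2=\prod_{j=1}^k\Big(|G_{\mathbf z}'(z_j)|\cdot\frac{|G_{\mathbf z}'(z_j)|}{\prod_{l\ne j}|z_j-z_l|}\Big).
\]
On $U$, the first factor in each bracket is at most $\varepsilon$. The second is at most $M$, by \eqref{eqdiv} applied to $G_{\mathbf z}$ at the point $z=z_j$. The volume of an image is at most the integral of the Jacobian, whether or not the map is injective. So $q(U)$ has volume at most $(\varepsilon M)^k\operatorname{vol}(\dd^k)=(\pi\varepsilon M)^k$.
\end{proof}

\begin{proposition}\label{propreg}
$F_N$ is $(m,k)$-regular with probability at least $1-4e^{-k^2}$.
\end{proposition}

\begin{proof}
The proof of Lemma \ref{lemsep} used only that $k\le N$, so it also applies to a single zero. Letting $\varepsilon\to0$ and then $M\to\infty$ in that case recovers the known fact that the zeroes in $\dd$ are almost surely simple. Now apply Lemma \ref{lemsep} as stated, with $M=e^{5N}$ and $\varepsilon=e^{-6N}$. It shows that the probability that \ref{itgr} holds and \ref{itse} fails is at most $e^{-Nk}\le e^{-k^2}$. Adding the bounds of Lemmas \ref{lemgr} and \ref{lemmean} gives the claim.
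\end{proof}

\section{Weighted sampling for the GEF}\label{secfin}

\begin{proof}[Proof of Theorem \ref{teostrong}]
Let $m=\lceil8\kappa\rceil$, so that $9\le m\le9\kappa$. For integers $k\ge1$ and $w\in\cc$, put
\[
r_k=m\sqrt{k/L},\qquad s(w)=\sqrt{t+3\log(1+|w|)},\qquad k(w)=\lceil s(w)\rceil.
\]

\textbf{Step 1. The exceptional set.}
Let $E$ be the random set of $w\in\cc$ for which $F_L^{w,r_{k(w)}}$ is not $(m,k(w))$-regular. By the theorems of Fatou and Hurwitz, $(m,k)$-regularity is preserved under locally uniform limits, so the condition $w\in E$ is jointly measurable in $w$ and $F_L$. Since $Lr_k^2=m^2k$, it follows from \eqref{eqlaw}, Proposition \ref{propreg} and Fubini's theorem that
\[
\ee[A(E)]\le\int_\cc4e^{-s(w)^2}dA(w)=4e^{-t}\int_\cc\frac{dA(w)}{(1+|w|)^3}=4\pi e^{-t}.
\]
By Markov's inequality, $A(E)\le2/p$ with probability at least $1-2\pi pe^{-t}$. We work on this event from now on.

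Let $f\in\mathcal F^p$, and write $u(z)=|f(z)|e^{-|z|^2/2}$ and $J=\int_\cc u^p\,dA<\infty$. By \eqref{eqsup},
\begin{equation}\label{eqbad}
\int_Eu^p\,dA\le\frac J\pi\le\frac J3.
\end{equation}

\textbf{Step 2. Integrating the local estimate.}
Let $w\notin E$, $k=k(w)$ and $N=m^2k$. Apply Proposition \ref{propdet} to $F=F_L^{w,r_k}$ and $g=f^{w,r_k}$. By the choice of $m$,
\[
\frac N2-\frac{r_k^2}2=\frac{m^2k}{2\kappa}\ge4mk.
\]
So, in view of \eqref{eqshift},
\[
u(w)\le e^{17N}\max_{z\in\zc^{(L)},\ |z-w|<r_k}u(z)+e^{-mk}\int_\TT u(w+r_k\xi)\,d\mu(\xi).
\]
Take $p$-th powers, and use H\"older's inequality and the bound $(2e^{-mk})^p\le4^{-k}$. Summing the last term over all scales only increases it, so
\[
u(w)^p\le e^{18pm^2k(w)}\sum_{\substack{z\in\zc^{(L)}\\|z-w|<r_{k(w)}}}u(z)^p+\sum_{j=1}^\infty4^{-j}\int_\TT u(w+r_j\xi)^p\,d\mu(\xi).
\]
By the translation invariance of area, the integral of the last sum over all $w\in\cc$ is $J/3$. Integrating over $\cc\setminus E$, adding \eqref{eqbad} and rearranging, we obtain
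\begin{equation}\label{eqW}
J\le3\sum_{z\in\zc^{(L)}}W(z)u(z)^p,\qquad W(z)=\int_{\{w:\ |w-z|<r_{k(w)}\}}e^{18pm^2k(w)}\,dA(w).
\end{equation}

\textbf{Step 3. The size of the weight.}
Fix $z$, and suppose that $|w-z|<r_k$, where $k=k(w)$. Since $1+|w|\le(1+|z|)e^{|w-z|}$ and $r_k\le mk$,
\[
(k-1)^2\le s(w)^2\le s(z)^2+3mk.
\]
Thus $k^2\le s(z)^2+4mk$, which implies $k\le s(z)+4m\le5m\,s(z)$. Setting $T=5m^3s(z)$, we have shown that $|w-z|^2\le m^2k(w)\le T$ throughout the domain of integration in \eqref{eqW}. Therefore
\[
\frac{3p}{2\pi}W(z)\le\frac32\,pT\,e^{18pT}\le e^{19pT}.
\]
Finally, $\|f\|_p^p=\frac p{2\pi}J$ and $T\le5\sqrt3\,(9\kappa)^3\sqrt{t+\log(1+|z|)}$, so \eqref{eqW} gives \eqref{eqstrong}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teomain}]
Take $c=1/2$ and $C=\max\{(2\pi p)^2,2Kp\}$, and let $R\ge C$. Then $R>e^e$, so $\logg$ agrees with $\log$ wherever it occurs. Apply Theorem \ref{teostrong} with $t=\log R\log\log R$. Since $2\pi p\le\sqrt R\le e^{t/2}$, the failure probability is at most $e^{-t/2}$, as required.

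For $z\in\cc$, write $x=\log(|z|+R)$ and $y=\log x\ge1$. Then $t+\log(1+|z|)\le2xy$, so the exponent of the weight in \eqref{eqstrong} is at most $2Kp\,\kappa^3y\sqrt x$. Moreover,
\[
\kappa^3y\sqrt x\le
\begin{cases}
y^6\sqrt x&\text{if }y\ge\kappa,\\
\kappa^4e^{\kappa/2}\le e^{5\kappa}&\text{if }y<\kappa.
\end{cases}
\]
Hence the weight in \eqref{eqstrong} is at most $C'\omega(|z|+R)$ for any $C'\ge\exp(2Kpe^{5\kappa})$.

The constants $c$ and $C$ do not depend on $L$. If $L<2$, then
\[
\log(2Kp)+5\kappa\le\frac{C''}{L-1},\qquad\text{where }C''=10+\log(2Kp),
\]
so we may choose $C'$ with $\logg\logg C'=C''/(L-1)$.
\end{proof}

\end{document}
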